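\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,enumitem,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newenvironment{parts}{\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2em]}{\end{enumerate}}
\newcommand{\E}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1}}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\Bin}{Bin}

\begin{document}
\title[Local limits and large deviations in card guessing]{Local Limits and Large Deviations for the Complete Feedback Card Guessing Game}
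\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be the score of greedy play in the complete feedback game with $n$ types and $m$ cards per type, and let $\mu=\E T$.
Dey and Manthripragada proved a central limit theorem for $T$ as $n\to\infty$, with $m$ arbitrary.
We estimate every individual probability $\pr(T=k)$, uniformly in $m$.
For $|k-\mu|\le c\sqrt{\mu\log n}$, we expand its ratio to the Poisson probability to all orders.
In this window the ratio tends to one exactly when $k-\mu=o(\sqrt{\mu\log n})$.
On the rest of the support we find the logarithmic asymptotics, with an explicit rate function.
The upper tail has the Poisson rate throughout.
The lower tail need not: for $m\gg\log n\log\log n$, it has a phase transition at $k=\mu-\sqrt{2m\log n}$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}

A deck contains $m$ copies of each of $n$ types, and its $N=nm$ cards are in uniformly random order.
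The cards are turned over one at a time, and a player predicts each card just before it is shown.
The expected number of correct predictions is maximized by always naming a type with the most cards left~\cite{DG81}.
We write $T=T_{n,m}$ for the number of correct predictions under this rule, and $\mu=\E T$.
The law of $T$ is supported on $\{m,\dots,N\}$ and is the same for all ways of breaking ties.

Dey and Manthripragada~\cite[Theorem 1.2]{DM26} showed that $(T-\mu)/\sqrt\mu$ is asymptotically standard normal as $n\to\infty$, for any $m=m_n$.
Their Kolmogorov bound is $C(\log\log n)^{2/3}(\log n)^{-1/3}$.
An additive bound of this kind, even at the best possible rate, leaves two questions unanswered.

\step{Point probabilities.}
Typical values of $T$ should have probability of order $\mu^{-1/2}$.
For large $m$ this is far below any power of $1/\log n$.

\step{Rare scores.}
The law of $T$ is the null distribution in guessing experiments with feedback~\cite{DG81}.
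Small significance levels call for relative errors, and for the point at which the approximation fails.

\smallskip
This paper answers both questions, for every $m$.

\subsection{Main results}
Put $L=\log n$, $P_k=\pr(T=k)$ and $\pi_\mu(k)=e^{-\mu}\mu^k/k!$. Define
\[
\Psi(\theta)=e^{-\theta\mu}\,\E(1+\theta)^T=\sum_{r\ge0}\Psi_r\theta^r,\qquad
\mathcal C_r(k)=\sum_{i=0}^r(-1)^{r-i}\binom ri\frac{(k)_i}{\mu^i}.
\]
The $\mathcal C_r$ are the Charlier polynomials, and $\Psi_r$ depends only on the first $r$ moments of $T$.

\begin{thm}[Local expansion]\label{thm:local}
There are absolute constants $c>0$ and $n_0$ with the following property.
Let $n\ge n_0$ and $m\ge1$, and let $k=\mu+x\sqrt\mu$ be an integer with $|x|\le c\sqrt L$.
\begin{parts}
\item For every $R\ge1$,
\[
\frac{P_k}{\pi_\mu(k)}=\sum_{r<R}\Psi_r\,\mathcal C_r(k)+O_R\biggl(\Bigl(\frac{1+|x|}{\sqrt L}\Bigr)^R\biggr).
\]
\item We have $1-\var(T)/\mu\asymp1/L$, and
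\[
\frac{P_k}{\pi_\mu(k)}=1+\Bigl(1-\frac{\var T}{\mu}\Bigr)(1-x^2)+O\Bigl(\frac{1+|x|^3}{L^{3/2}}\Bigr).
\]
\item Along any sequence of such triples with $n\to\infty$, $P_k\sim\pi_\mu(k)$ if and only if $x=o(\sqrt L)$.
\end{parts}
\end{thm}

\begin{rem}
Summation over $k$ bounds the Kolmogorov distance in \cite[Theorem 1.2(d)]{DM26} by $C(\mu^{-1/2}+1/L)\le C'L^{-1/2}$.
So the rate anticipated in \cite[Remark 1.1]{DM26} already follows from the case $R=2$.
\end{rem}

The second theorem covers the entire support. Let $h(u)=u\log u-u+1$ and
\[
\mu_0=L\,\cH_{\min(m,\lfloor L\rfloor)},\qquad
\rho(u)=\frac1{\sqrt{2u(1-u)}},\qquad
\psi(\lambda)=\int_0^1\max_{0\le s\le\lambda}\Bigl(s\rho(u)-\frac{s^2}2\Bigr)du.
\]
A closed form for $\psi$ appears in \eqref{eq:psi}. Define
\begin{equation}\label{eq:I}
I(k)=\begin{cases}
\mu\,h(k/\mu),&k\ge\mu,\\[1mm]
\displaystyle\sup_{0\le\zeta<1}\Bigl\{(k-m)\log(1-\zeta)+\zeta\mu_0+L\,\psi\bigl(\zeta\sqrt{m/L}\bigr)\Bigr\},&k<\mu.
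\end{cases}
\end{equation}

\begin{thm}[The whole support]\label{thm:ld}
As $n\to\infty$, uniformly in $m\ge1$ and in integers $m\le k\le nm$,
\[
\log\bigl(\sqrt\mu\,P_k\bigr)=-I(k)+o\bigl(L+I(k)\bigr).
\]
Outside the window of Theorem~\ref{thm:local}, the error is $o(I(k))$.
\end{thm}

For large multiplicities, the Gaussian rate is correct in the lower tail down to the level $1/n$ and no further.

\begin{cor}[Phase transition]\label{cor:phase}
Suppose that $n\to\infty$, $m/(L\log L)\to\infty$ and $(\mu-k)/\sqrt{mL}\to y\in(-\infty,\pi/\sqrt2)$.
Then $\sqrt\mu\,P_k=n^{-\mathcal I(y)+o(1)}$, where
\[
\mathcal I(y)=\begin{cases}
y^2/2,&y\le\sqrt2,\\
(1+r^2)/2-\log r,&y=\sqrt2\,(\pi/2+r-2\arctan r),\quad 0<r<1.
\end{cases}
\]
In the second case $\mathcal I(y)>y^2/2$.
\end{cor}

Theorem~\ref{thm:local} is derived from two bounds in the complex plane. Put $b=\sqrt{1+m/L}$.

\begin{thm}[Generating function]\label{thm:gf}
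The following hold for large $n$ and all $m\ge1$.
\begin{parts}
\item There are absolute $c,C>0$ such that $|\Psi(\theta)|\le\exp(C|\theta|^2\mu/L)$ for complex $|\theta|\le c/b$.
\item For each fixed $c_0>0$ there is $c>0$ such that $|\E e^{i\xi T}|\le n^{-c}$ for $c_0/b\le|\xi|\le\pi$.
\end{parts}
\end{thm}

We do not obtain relative error $o(1)$ outside the window of Theorem~\ref{thm:local}.
Fixed $n$ and unequal multiplicities are not treated.

\subsection{Heuristics and idea of the proof}
Picture the unseen cards as $n$ piles, one for each type.

\step{i. Fast forgetting.}
A given card rarely lies in the guessed pile.
By hypercontractivity, the reward for a correct guess therefore has little effect on functions of low degree.
An energy estimate turns this into Theorem~\ref{thm:gf}(a).

\step{ii. One-sided regularity.}
The score dominates $\Bin(N,1/n)$ in the likelihood ratio order.
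This converts estimates on short intervals into estimates at points, however large $m$ is.

\step{iii. A lone leader.}
Each value of the maximal height yields at least one correct guess.
A moderately low score is reached by lowering the success rate evenly.
For a lower score this constraint becomes active in the middle of the game, and a single pile can stay on top there.
This causes the transition in Corollary~\ref{cor:phase}.

\subsection{Related literature}
The mean was found by Diaconis and Graham~\cite{DG81} for fixed $n$, by He and Ottolini~\cite{HO} for fixed $m$, and by Ottolini and Steinerberger~\cite{OS} for $m\ge L^{3+\eps}$.
The remaining range is covered in~\cite{DM26}, and we use those estimates.
Ottolini and Tripathi~\cite{OT} proved the central limit theorem for fixed $m$, through a Bernoulli representation that we also use.
Exact laws for $n=2$ are in Kuba and Panholzer~\cite{KP}.

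Several general ideas come from elsewhere.
The passage from generating functions to Charlier expansions follows Hwang~\cite{Hw} and Barbour, Kowalski and Nikeghbali~\cite{BKN}.
Our use of hypercontractivity with small influences is modeled on Talagrand~\cite{Ta} and Benjamini, Kalai and Schramm~\cite{BKS}.
The barrier in Section~\ref{ssec:barrier} is a mixture martingale in the sense of Robbins and Siegmund~\cite{RS}.
The cost of a lone leader matches the Brownian pursuit exponent $\frac14\log n$ of Li and Shao~\cite{LS}.

\subsection{Notation}
We write $\cH_j=\sum_{i\le j}1/i$, $(k)_i=k(k-1)\cdots(k-i+1)$ and $\log^+=\max(\log,0)$.
The number $n$ is always large, and every estimate is uniform in $m$.
Positive constants $c,C$ vary from line to line and depend only on parameters declared fixed.

\subsection{Organization of the paper}
Section~\ref{sec:pre} embeds the game in continuous time.
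Sections~\ref{sec:gf}, \ref{sec:local} and~\ref{sec:ld} prove Theorems~\ref{thm:gf}, \ref{thm:local} and~\ref{thm:ld}, in that order.

\section{Continuous Time Process and Preliminary Estimates}\label{sec:pre}

\subsection{Setup}
Reveal each card at an independent standard exponential time.
At time $t$ we always write $p=e^{-t}$ and $q=1-p$.
The pile heights $X_i(t)$ are independent copies of $X\sim\Bin(m,p)$.
Let $W_t\ge W'_t$ be the two largest heights, let $K_t$ be the number of piles of height $W_t$, and put $w_t=\E W_t$.
The running score $T(t)$ has intensity $W_t$, so $\mu=\int_0^\infty w_t\,dt$.

The joint law of the score and the sorted heights does not depend on the tie rule.
By default, the player keeps the guess $\iota_t$ while it is maximal, and otherwise switches to the maximal pile with the smallest label.
A correct guess either lowers $W$ or forces a switch. Hence
\[
\ell(t)=T(t)+W_t-m
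\]
counts the switches. Its intensity is $W_t\ind_{\{K_t\ge2\}}$.

Pile $i$ falls below height $j$ at time $\tau_{i,j}=\sum_{r=j}^mE_{i,r}/r$, with independent standard exponentials $E_{i,r}$.
Put $\tau_j=\max_i\tau_{i,j}$, $\xi_{i,j}=\tau_{i,j}-\E\tau_{i,j}$ and $v_j=\sum_{r=j}^mr^{-2}$.
Let $T_j\ge1$ count the correct guesses made while $W=j$.
Let $K^{(j)}$ be the value of $K$ when $W$ first equals $j$, so that $K^{(m)}=n$.

\begin{lem}[{\cite[Section 2.2]{OT}}]\label{lem:bern}
Given $(K^{(j)})_j$, the variable $T-m$ is a sum of independent Bernoulli variables with parameters $1/r$, where $1\le j\le m$ and $2\le r\le K^{(j)}$.
\end{lem}

Put $t_*=\log^+(m/L)$. Lemmas 2.1--2.3 of \cite{DM26} and their proofs give
\begin{gather}
mp\le w_t\le mp+\sqrt{2Lmpq}+L/3,\qquad\int_{t_*}^\infty w_t\,dt=\mu_0+O(\min(m,L)),\label{eq:w}\\
\mu=m+\mu_0+O(\sqrt{mL}),\qquad \mu=m+\mu_0+\pi\sqrt{mL/2}+o(\sqrt{\mu L}).\label{eq:mu}
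\end{gather}
In particular, $\mu/L\asymp\cH_m+m/L\ge b^2$, $\mu\le CLm$, and $\sqrt\mu\log(\mu/m)=o(L)$.

\subsection{Two monotonicity properties}
\begin{lem}\label{lem:mono}
\begin{parts}
\item We have $(n-1)(k+1)P_{k+1}\ge(N-k)P_k$. Consequently,
\begin{equation}\label{eq:ratio}
P_{k'}\ge(m/k')^{2(k'-k)}P_k\qquad\text{for }m\le k\le k'\le N-m.
\end{equation}
\item The greedy score of a deck with $n$ piles of height at most $D$ is stochastically at most $T_{n,D}$.
\end{parts}
\end{lem}
\begin{proof}
(a) Before each round, rank the piles by decreasing height, with ties broken by label, and guess rank $1$.
Encode the deck by the ranks of the successive cards.
The letter $r$ acts on decreasing vectors in $\mathbb Z^n$ by subtracting the unit vector $e_r$ and sorting.
Decks correspond bijectively to words of length $N$ taking $(m,\dots,m)$ to $0$, and $T$ counts the letters $1$.

The Fulkerson--Ryser lemma \cite[5.D.2]{MOA} concerns decreasing integer vectors: if $y$ is majorized by $y'$ and $r\le r'$, then $y-e_r$ is majorized by $y'-e_{r'}$.
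Only $0$ is majorized by $0$.
So changing any letter of a valid word to $1$ gives a valid word.
A word of score $k$ allows $N-k$ such changes, and a word of score $k+1$ arises in at most $(n-1)(k+1)$ ways.
For \eqref{eq:ratio}, use $(N-k)/(N-m)\ge m/k$.

(b) Attach a unit rate Poisson clock to each pair $(r,j)$.
When it rings, remove a card from the pile of rank $r$ if its height is at least $j$, and score this removal if $r=1$.
Common clocks preserve the coordinatewise order of the sorted heights.
Every point scored by the smaller deck is thus scored by the larger.
\end{proof}

\subsection{Concentration of maxima}
\begin{lem}\label{lem:max}
Fix $A$. Let $Y,Y_1,\dots,Y_n$ be i.i.d.\ with log-concave tail $\bar F(y)=\pr(Y\ge y)$.
Suppose that $\bar F(y_0)\ge1/e$ and $\E e^{|Y-y_0|/\delta}\le n^A$.
Then there is $y_*\ge y_0$ such that, for $u>0$,
\begin{equation}\label{eq:max}
n\bar F(y_*+u\delta)\le e^{-cu},\qquad
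\pr(\max_iY_i<y_*-u\delta)\le\exp(-e^{cu})+e^{-n/3-u}.
\end{equation}
\end{lem}
\begin{proof}
Let $y_*=\sup\{y:n\bar F(y)\ge1\}$. Markov's inequality gives $y_*-y_0\le(A+1)L\delta$.
The concave function $\log(n\bar F)$ is at least $L-1$ at $y_0$ and changes sign at $y_*$.
So it is at most $-cu$ at $y_*+u\delta$, and at least $cu$ at $y_*-u\delta$ if this point exceeds $y_0$.
For $y\le y_0$, use $\pr(Y<y)^n\le(1-1/e)^{n-1}n^Ae^{-(y_0-y)/\delta}$.
\end{proof}

First take $Y=\tau_{1,j}$. It has a log-concave density, so it exceeds its mean with probability at least $1/e$.
Also $\log\E e^{s\xi_{1,j}}\le s^2v_j$ for $|s|\le j/2$.
Thus \eqref{eq:max} holds with a center $s_j$ and a scale $\delta_j$ satisfying
\begin{equation}\label{eq:sj}
s_j\ge\log\frac{m+1}j,\qquad\delta_j=\frac2j+\sqrt{\frac{v_j}L},\qquad
\sum_{j=1}^m\delta_j\le C\sqrt{\mu/L}\,\log L.
\end{equation}

Next, interpolate $\log\pr(X\ge j)$ linearly to get a variable $Y\le m$ with $\lfloor Y\rfloor=X$.
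Take $y_0=\lfloor mp\rfloor$ and $s=1/\delta=(1+t)/(2b)$.
Since $\log\E e^{\pm s(X-mp)}\le mps^2e^s\le CL$, the lemma applies for $t\le4Lb$.
For larger $t$, $\pr(W_t\ge j)\le n(mp)^j\le e^{-tj/2}$ for $j\ge1$. Hence for every $t$,
\begin{equation}\label{eq:Wtail}
\pr(|W_t-w_t|>u)\le e^{-c(1+t)u/b}\qquad\text{for }u\ge Cb.
\end{equation}

\begin{lem}\label{lem:gap}
There are $C_0,c_1>0$ such that, for $m\ge C_0L$ and $1\le t\le2$,
\[
\pr(W_t-W'_t\ge b)\ge c_1,\qquad\E[W_t\ind_{\{K_t\ge2\}}]\ge c_1m/b.
\]
\end{lem}
\begin{proof}
For $0\le j\le mp+4\sqrt{mL}$, we have $\pr(X=j+1)\ge(1-C/b)\pr(X=j)$.
This gives $\pr(X=j\mid X\ge j)\le C/b$ for $j\le mp+3\sqrt{mL}$.
Hence $\pr(X\ge j+b)\ge c\,\pr(X\ge j)$ for $j\le j_0=mp+2\sqrt{mL}$.
With $Y=\max_{i\ge2}X_i$,
\[
\pr(W-W'\ge b)=n\pr(X_1\ge Y+b)\ge cn\pr(X_1\ge Y,\ Y\le j_0)\ge c\,\pr(W\le j_0)\ge c/2.
\]

By \eqref{eq:Wtail}, there is a set $S\subset[cm,m]$ of at most $Cb$ integers with $\pr(W\in S)\ge1/2$.
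Let $Y$ now be the maximum of $\lfloor n/2\rfloor$ piles.
By symmetry, $\sum_{j\in S}\pr(Y=j)\pr(X\le j)\ge\pr(Y=W\in S)\ge1/6$.
Using two disjoint groups of this size and Cauchy--Schwarz,
\[
\pr(K\ge2,\ W\in S)\ge\sum_{j\in S}\pr(Y=j)^2\pr(X\le j)\ge c/b.\qedhere
\]
\end{proof}

\section{Analysis on the Cube and Proof of Theorem~\ref{thm:gf}}\label{sec:gf}

\subsection{Hypercontractivity}
Let $\omega_\nu(t)$ indicate that card $\nu$ is still in the deck.
Then $\omega(t)\in\{0,1\}^N$ has independent Bernoulli$(p)$ coordinates.
Norms and inner products refer to this law, and $\|\cdot\|$ is the $L^2$ norm.
The functions $\chi_S=\prod_{\nu\in S}\bigl((\omega_\nu-p)/\sqrt{pq}\bigr)$ form an orthonormal basis.
Let $\cN\chi_S=|S|\chi_S$, and let $g_{>d}$ be the part of $g$ of degree above $d$.
Write $\partial_\nu g$ for the value of $g$ at $\omega_\nu=1$ minus its value at $\omega_\nu=0$. Then
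\begin{equation}\label{eq:parseval}
pq\sum_\nu\langle\partial_\nu f,\partial_\nu g\rangle=\langle f,\cN g\rangle,\qquad
pq\sum_\nu\langle\partial_\nu f,(1+\cN)\partial_\nu f\rangle=\|\cN f\|^2.
\end{equation}
The generator is $\mathcal G=-\sum_\nu\omega_\nu\partial_\nu$. Since $e^t\omega_\nu(t)$ is a martingale,
\begin{equation}\label{eq:eigen}
(\partial_t+\mathcal G)\chi_S=-\frac{|S|}{2q}\chi_S.
\end{equation}

Put $\alpha=1+\log(1/pq)\le(1+t)/q$.
If $g$ has degree at most $d$, then $\|g\|_4\le e^{\alpha d}\|g\|$, by \cite[Theorem 10.21]{OD}.
Let $0\le\phi\le1$ and $\E\phi\le e^{-y}$.
Splitting an arbitrary $g$ at degree $y/(8\alpha)$ and applying Cauchy--Schwarz to the low part gives
\begin{equation}\label{eq:hyper}
\E[\phi|g|^2]\le2\|g_{>y/(8\alpha)}\|^2+2e^{-y/4}\|g\|^2.
\end{equation}
Suppose that $U\ge0$ and $\pr(U>u)\le e^{-c(1+t)u/\beta}$ for $u\ge C\beta$.
Take $\phi=\ind_{\{U>u\}}$ and integrate against $ru^{r-1}du$. This yields
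\begin{equation}\label{eq:sobolev}
\E[U^r|g|^2]\le C(\beta/q)^r\langle g,(1+\cN)^rg\rangle,\qquad r=1,2.
\end{equation}

\subsection{The reward operator}
Let $a_\nu=1/K$ if card $\nu$ has a maximal type, and $a_\nu=0$ otherwise. Thus $\sum_\nu\omega_\nu a_\nu=W$. Define
\[
Vf=(W-w_t)f-\sum_\nu\omega_\nu a_\nu\partial_\nu f.
\]

\begin{lem}\label{lem:V}
There is a function $\kappa_t\ge0$ with $\int_0^\infty\kappa_t\,dt\le C\mu/L$ such that
\[
\|Vf\|\le\sqrt{\kappa_t/q}\,|\E f|+\frac{Cb}q\|\cN f\|,\qquad|\E Vf|\le2\sqrt{\kappa_t/q}\,\|\cN f\|.
\]
\end{lem}
\begin{proof}
Put $\cD f=\sum_\nu\omega_\nu a_\nu|\partial_\nu f|$.
Let $a_\nu^1$ and $U_\nu$ be $a_\nu$ and $Wa_\nu$ with $\omega_\nu$ set to $1$.
By symmetry, $\E a^1_\nu=w_t/(Np)\le e^t/n$.

\step{Step 1: the $L^2$ bounds.}
By \eqref{eq:Wtail} and \eqref{eq:sobolev}, $\|(W-w_t)(f-\E f)\|\le Cbq^{-1}\|\cN f\|$.

Put $s=(1+t)/(2b^2)$. We claim that $\pr(U_\nu>u)\le e^{-csu}$ for $u\ge Cb^2$.
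Indeed, $U_\nu$ is dominated by $1+X$, and $\log\E e^{sX}\le mpse^s\le C'L$.
This proves the claim if $su\ge4C'L$.
Otherwise $t\le L/4$, provided $C$ is large, and then $\pr(U_\nu>u)\le m\E a_\nu^1/u\le n^{-1/2}\le e^{-csu}$.
Cauchy--Schwarz, \eqref{eq:sobolev} and \eqref{eq:parseval} now give
\[
\|\cD f\|^2\le p\sum_\nu\E[U_\nu|\partial_\nu f|^2]\le Cb^2q^{-2}\|\cN f\|^2.
\]

\step{Step 2: the means.}
We have $\E[(a^1_\nu)^{1/2}|g|^2]\le C(\alpha/L)\langle g,(1+\cN)g\rangle$.
This is trivial for $t\ge L/2$, and otherwise follows from \eqref{eq:hyper} with $y=L/4$.
Set $\kappa_t=C(\alpha/L)\E[W_tK_t^{-1/2}]$. Then
\[
(\E\cD f)^2\le\E\Bigl[\sum_\nu\omega_\nu a_\nu^{3/2}\Bigr]\cdot p\sum_\nu\E[(a^1_\nu)^{1/2}|\partial_\nu f|^2]\le\frac{\kappa_t}q\|\cN f\|^2.
\]
Apply this to $g=\cN^{-1}(W-w_t)$.
Since $0\le\partial_\nu W\le a^1_\nu$, \eqref{eq:parseval} gives $\var W\le q\,\E\cD g$. Hence $\var W\le q\kappa_t$.
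Together with Step 1, this proves both inequalities.

\step{Step 3: the integral.}
The maximal piles lose cards at total rate $WK$.
While $W=j$, the time is at most $\tau_j$, and these losses occur at distinct values of $K$. Therefore
\[
\E\int_0^\infty(1+t)W_tK_t^{-1/2}dt\le\sum_{r\ge1}r^{-3/2}\sum_{j=1}^m(1+\E\tau_j)\le C\mu,
\]
because $\sum_j\E\tau_j=\mu$.
The remaining part of $\alpha$ contributes at most $m\int_0^\infty\log(1/q)\,dt\le Cm$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:gf}(a)}
Break ties uniformly and fix a horizon $t_1$. For $t\le t_1$, put
\[
f_t(\omega)=\E\bigl[(1+\theta)^{T(t_1)-T(t)}\mid\omega(t)=\omega\bigr]\exp\Bigl(-\theta\int_t^{t_1}w_s\,ds\Bigr).
\]
The backward equation is $(\partial_t+\mathcal G+\theta V)f=0$.
By \eqref{eq:eigen}, the coefficients in the basis $\chi_S$ satisfy
$\frac d{dt}\hat f(S)=\frac{|S|}{2q}\hat f(S)-\theta\,\widehat{Vf}(S)$.
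Consider the energy $\mathcal E(t)=|\E f|^2+\langle f,\cN f\rangle$.
If $|\theta|\le c/b$, Lemma~\ref{lem:V} gives
\begin{align*}
-\mathcal E'&\le-q^{-1}\|\cN f\|^2+2|\theta|\bigl(\|Vf\|\,\|\cN f\|+|\E Vf|\,|\E f|\bigr)\\
&\le-(2q)^{-1}\|\cN f\|^2+6|\theta|\sqrt{\kappa_t/q}\,|\E f|\,\|\cN f\|
\le18|\theta|^2\kappa_t\,\mathcal E.
\end{align*}
Since $\mathcal E(t_1)=1$, we get $|\E f_t|\le\exp(C|\theta|^2\mu/L)$. Let $t\downarrow0$ and $t_1\to\infty$.\qed

\subsection{Proof of Theorem~\ref{thm:gf}(b)}
The terms with $j=m$ in Lemma~\ref{lem:bern} give $|\E e^{i\xi T}|\le n^{-c\xi^2}$.
So we may assume $c_0/b\le|\xi|\le\xi_0$, where $\xi_0$ is a small constant depending on $c_0$.
This forces $m\ge C_0L$ and $m/L\ge b^2/2$.

Let $f(\omega)=\E[e^{i\xi(\ell(\infty)-\ell(t))}\mid\omega(t)=\omega]$, a function of the sorted heights.
Put $Q(t)=\E|f(\omega(t))|^2$.
The process $e^{i\xi\ell(t)}f(\omega(t))$ is a martingale, and $Q'$ is its expected rate of quadratic variation.
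Only a jump of the guessed pile during a tie changes $\ell$.
Discard that term. Another tied pile gives the same increment of $f$, so
\begin{equation}\label{eq:diss}
Q'(t)\ge\tfrac12\sum_\nu\E[\omega_\nu|\partial_\nu f|^2]\ge\tfrac12\langle f,\cN f\rangle.
\end{equation}
We find constants $A,\eps$ such that $Q(t)\le(1-\eps)Q(t+2A/L)$ whenever both times lie in $[1,2]$.
Iteration then gives $|\E e^{i\xi T}|^2\le Q(1)\le n^{-c}$.
Suppose that the inequality fails at $t$, and rescale $f$ so that $Q(t+2A/L)=1$.

\step{Step 1: the phase is predictable.}
By \eqref{eq:diss}, we have $\langle f,\cN f\rangle\le2\eps L/A$ at some time $s\in[t+A/L,t+2A/L]$.
Let $g$ be the part of $\E[f(\omega(s))\mid\omega(t)]$ of degree at most $\delta L$, for a small absolute $\delta$.
By \eqref{eq:eigen}, the conditioning multiplies the coefficient of $\chi_S$ by a number in $[e^{-2A|S|/L},1]$.
Hence $\E|f(\omega(s))-g(\omega(t))|^2\le C\eps$, and $\|g\|^2\ge1/2$.

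Put $Y=\ell(s)-\ell(t)$. The martingale property gives $\E|e^{i\xi Y}f(\omega(s))-f(\omega(t))|^2\le\eps$.
Let $\hat\pr$ have density $|g(\omega(t))|^2/\|g\|^2$, and put $\Omega=(f/g)(\omega(t))$. Then
\begin{equation}\label{eq:phase}
\hat\E|e^{i\xi Y}-\Omega|^2\le C\eps.
\end{equation}

\step{Step 2: the top piles are typical under $\hat\pr$.}
For $r\in[t,s]$, the density $d$ of $\omega(r)$ under $\hat\pr$ has degree at most $2\delta L$ and norm at most $n^{C\delta}$.
Let $\phi$ be a function of $(W,W')$ that is $1$-Lipschitz in each variable.
At most two piles can change $(W,W')$ by losing a card, so $\pr(\partial_\nu\phi\ne0)\le C/n$.
By \eqref{eq:parseval}, H\"older's inequality and hypercontractivity, for small $\delta$,
\[
|\hat\E\phi-\E\phi|\le pq\sum_\nu\|\partial_\nu\phi\|_{4/3}\|\partial_\nu\cN^{-1}(d-1)\|_4\le C\sqrt m\,n^{-1/4+C\delta}=o(b).
\]
Thus $\hat\E|W_r-w_r|\le Cb$.
Moreover, $\Gamma=\min(1,(W_s-W'_s)/b)$ has $\hat\E\Gamma\ge c_1-o(1)$ by Lemma~\ref{lem:gap}.

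Now $Y$ equals $\int_t^sW_r\,dr+W_s-W_t$ plus a martingale increment of conditional variance at most $2Ab^2$.
So $\hat\E|Y-\E Y|\le C\sqrt A\,b$, while $\E Y\ge c_1Ab/2$ by Lemma~\ref{lem:gap}.
Fix $A$ large. There is then an interval $S\subset[1,\infty)$ of length at most $Ab$ with $\hat\pr(Y\notin S)\le c_1/4$.

\step{Step 3: $Y$ is spread out.}
Let $j\ge1$, and suppose that the $j$-th switch after time $t$ goes from pile $i$ to pile $i'$.
The process $X_{i'}-X_i+1$ then starts from $2$. Stopped at the next switch, it is a nonnegative supermartingale.
On $\{Y=j\}$ its value at time $s$ is at least $W_s-W'_s$. Therefore
\[
\E[\Gamma\ind_{\{Y=j\}}\mid\omega(t)]\le2/b.
\]
For small $\gamma>0$, the number of integers $j\in S$ with $|e^{i\xi j}-\Omega|\le\gamma$ is at most
\[
C(1+|\xi|Ab)(1+\gamma/|\xi|)\le C(A+1/c_0)(\xi_0+\gamma)\,b.
\]
Combining these facts with \eqref{eq:phase},
\[
c_1-o(1)\le\hat\E\Gamma\le c_1/4+C(A+1/c_0)(\xi_0+\gamma)+C\eps/\gamma^2.
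\]
Choose $\gamma$ and $\xi_0$ small, and then $\eps$ small. This is a contradiction.\qed

\section{Fourier Inversion and Proof of Theorem~\ref{thm:local}}\label{sec:local}

\subsection{The variance deficit}
\begin{lem}\label{lem:var}
We have $\mu-\var T\ge c\mu/L$.
\end{lem}
\begin{proof}
Let $U(y)$ be the expected score from heights $y$, and put $D_i=U(y)-U(y-e_i)\ge0$.
Adding up the effect of each card of pile $i$ on $\int W$ gives
\[
y_iD_i=\E_y\int_0^\infty W_s\ind_{\{K_s=1,\ \iota_s=i\}}ds,\qquad\sum_iy_iD_i=\max_iy_i.
\]
The sequence $r\mapsto\pr(\Bin(r,p)\le j)$ is a negative binomial tail, hence log-concave.
So removing a card from a maximal pile lowers $W_s$ the most, in the stochastic order. Thus $D_i\le D_\iota$.
The martingale $T(t)+U(X(t))$ jumps by $\ind_{\{i=\iota\}}-D_i$ at rate $X_i$. Hence
\[
\mu-\var T=\E\int_0^\infty\Bigl(2WD_\iota-\sum_iX_iD_i^2\Bigr)dt\ge\E\int_0^\infty WD_\iota\,dt
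=\iint_{t<s}\E\bigl[W_s\ind_{\{K_s=1,\ \iota_s=\iota_t\}}\bigr]\,dt\,ds.
\]
Level $j$ ends with an exponential period of rate $j$ during which $K=1$.
Pairs $t<s$ in this period contribute $1/j$. So the integral is at least $\cH_m$.

It remains to bound it below by $cm/L$ when $m\ge C_0L$.
For $1\le t<s\le2$, the nonnegative variable $W_s-X_{\iota_t}(s)$ has mean $w_s-e^{t-s}w_t$.
Lemma~\ref{lem:gap} and Markov's inequality give
\[
\pr(K_s=1,\ \iota_s=\iota_t)\ge c_1-(w_s-e^{t-s}w_t)/b.
\]
The function $e^tw_t$ is nondecreasing, and by \eqref{eq:w} it grows by at most $C\sqrt{mL}$ on $[1,2]$.
So for fixed $s-t\le c/L$, the right side averages at least $c_1/2$ over $t\in[1,3/2]$.
Finally, $W_s\ge cm$ with probability $1-o(1)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:local}}
Put $\beta=\sqrt{L/\mu}\le C/b$.
By Theorem~\ref{thm:gf}(a), $|\Psi|\le C$ on a disc $|\theta|\le4c_2\beta$. Cauchy's estimates give
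\begin{equation}\label{eq:taylor}
|\Psi_r|\le C(4c_2\beta)^{-r},\qquad\Bigl|\Psi(\theta)-\sum_{r<R}\Psi_r\theta^r\Bigr|\le C_R(|\theta|/\beta)^R\quad\text{for }|\theta|\le2c_2\beta.
\end{equation}
Let $z=k/\mu$, so that $|z-1|\le c\beta$. The sequence $\tilde P_j=P_jz^je^{-(z-1)\mu}$ has Fourier transform
\[
\varphi(\xi)=\Psi(ze^{i\xi}-1)\exp\bigl(k(e^{i\xi}-1)\bigr).
\]

\step{Step 1: high frequencies.}
Let $F(\eta)=\E e^{\eta(T-\mu)}$.
The two parts of Theorem~\ref{thm:gf} give $|F(i\xi)|\le n^{-c_3}$ for $c_2\beta/2\le|\xi|\le\pi$.
Take $c_2\beta\le|\xi|\le\pi$, and consider the left and right half-discs of radius $\delta\beta$ about $i\xi$, with $\delta$ small.
There $|F(\eta)|\le F(\Re\eta)\le n^{C\delta^2}$.
From $i\xi+u$ with $u$ real and $|u|\le\delta\beta/3$, the diameter has harmonic measure at least $1/2$.
Subharmonicity gives $|F(i\xi+u)|\le n^{-c_3/2+C\delta^2}$.
Since $|\varphi(\xi)|\le|F(\log z+i\xi)|$, small choices of $\delta$ and $c$ give
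\[
|\varphi(\xi)|\le n^{-2c_4}\qquad\text{for }c_2\beta\le|\xi|\le\pi.
\]

\step{Step 2: smoothing.}
Let $\Delta=\lceil\sqrt\mu\,n^{-c_4}\rceil$, and let $U$ be the sum of two independent uniform variables on $\{0,\dots,\Delta-1\}$.
Its characteristic function is $1+O((\Delta-1)|\xi|)$ and has $L^1$ norm $2\pi/\Delta$.
Also $|\varphi(\xi)|\le Ce^{-c\mu\xi^2}$ for $|\xi|\le c_2\beta$. Fourier inversion gives
\begin{equation}\label{eq:inv}
\E\tilde P_{k\pm U}=\frac1{2\pi}\int_{|\xi|\le c_2\beta}\varphi(\xi)e^{-ik\xi}d\xi+O(n^{-c_4}\mu^{-1/2}).
\end{equation}
If $\Delta=1$, the left side is $\tilde P_k$.
Otherwise $\mu\ge n^{2c_4}$, and all indices $j$ involved satisfy $|j-m|\le C\sqrt{mL}$.
Then \eqref{eq:ratio} gives $\tilde P_{j+1}\ge(1-C\sqrt{L/m})\tilde P_j$.
So $\tilde P_k$ lies between the two averages, up to factors $1+O(\sqrt L\,n^{-c_4})$.
In both cases \eqref{eq:inv} holds for $\tilde P_k$ itself, with a smaller $c_4$.

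\step{Step 3: expansion.}
Insert \eqref{eq:taylor} into the integral, using $|ze^{i\xi}-1|\le|x|/\sqrt\mu+|\xi|$.
The remainder contributes $O_R(\mu^{-1/2}((1+|x|)/\sqrt L)^R)$.
Extending the polynomial terms to $[-\pi,\pi]$ costs $O_R(n^{-c}\mu^{-1/2})$.
The coefficient of $y^k$ in $(y-1)^re^{\mu(y-1)}$ is $\pi_\mu(k)\mathcal C_r(k)$.
Division by $\pi_\mu(k)z^ke^{-(z-1)\mu}=\pi_k(k)\asymp\mu^{-1/2}$ proves (a).

We have $\Psi_0=1$, $\Psi_1=0$, $2\Psi_2=\var T-\mu$ and $\mathcal C_2(k)=(x^2-1-x/\sqrt\mu)/\mu$.
So (b) follows from \eqref{eq:taylor}, Lemma~\ref{lem:var} and the case $R=3$.
For small $c$, the term $x^2/L$ in (b) dominates $|x|^3/L^{3/2}$. This gives (c).\qed

\section{Exponential Tilting and Proof of Theorem~\ref{thm:ld}}\label{sec:ld}

\subsection{The rate function}
The function $\psi$ is concave, with $\psi'(\lambda)=\int_0^1(\rho-\lambda)_+$ and $\psi-\lambda\psi'=\frac12\int_0^1\min(\lambda,\rho)^2$.
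For $\lambda\le\sqrt2$, it equals $\pi\lambda/\sqrt2-\lambda^2/2$.
For $\lambda=(r+1/r)/\sqrt2$ with $0<r\le1$, the substitution $u=\sin^2\vartheta$ gives
\begin{equation}\label{eq:psi}
\psi'(\lambda)=\sqrt2\,(2\arctan r-r),\qquad\psi(\lambda)-\lambda\psi'(\lambda)=\tfrac12(1+r^2)-\log r.
\end{equation}
Hence $\psi'(\lambda)\asymp1/(1+\lambda)$ and $\psi(\lambda)=\log(1+\lambda)+O(1)$.

Write $l=k-m$, $J=L+I(k)$ and $\Delta_0=\sqrt{L\min(m,L)}$.
For $0\le\zeta<1$, let $I_\zeta(k)$ be the expression in braces in \eqref{eq:I}, and put
\[
z=1-\zeta,\qquad\lambda=\zeta\sqrt{m/L},\qquad J_\zeta=L+\zeta^2\mu_0+L\psi(\lambda).
\]
Since $\min(m,L)\le C\mu_0/\log L$,
\begin{equation}\label{eq:small}
\Delta_0=o(\mu_0),\qquad\zeta\Delta_0\le CJ_\zeta/\sqrt{\log L}.
\end{equation}

Fix a small $\eps>0$. Suppose that $k<\mu$ and $l\ge\eps\mu_0$, and let $\zeta$ be the maximizer in \eqref{eq:I}.
Then $l\ge z(\mu_0+\sqrt{mL}\,\psi'(\lambda))$, with equality unless $\zeta=0$.
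Also $\zeta\sqrt{mL}\,\psi'(\lambda)\le C\Delta_0$. It follows that $z\ge\eps/2$, $J\asymp J_\zeta$, and
\begin{equation}\label{eq:opt}
l\ge z\mu_0+\sqrt{mL}\,\psi'(\lambda)-C\Delta_0,\qquad
I(k)=\mu_0h(z)+\frac L2\int_0^1\min(\lambda,\rho)^2+O(\zeta\Delta_0).
\end{equation}

We also need a standard moderate deviation estimate.
A sum $\xi=\sum_{r=j}^{j'}(E_{1,r}-1)/r$ of variance $v$ satisfies $\log\E e^{s\xi}=(1+O(|s|/j))s^2v/2$ for $|s|\le j/2$.
The G\"artner--Ellis theorem therefore gives
\begin{equation}\label{eq:md}
\pr(\xi\ge y\sqrt v)=e^{-(1+o(1))y^2/2}\qquad\text{if }y\to\infty\text{ and }y=o(j\sqrt v).
\end{equation}
By Doob's inequality, the upper bound also holds for the largest partial sum.

\subsection{A harmonic barrier}\label{ssec:barrier}
Put $t_0=m^{-1/2}$. For $0\le j\le m$, define
\[
\Phi_j(t)=\frac{t_0}n\sum_{r=0}^j\frac{(j)_r}{(m)_r}e^{r(t-t_0)},\qquad g_j=1+\Phi_j.
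\]
These functions are nondecreasing in $j$ and $t$, and $n\Phi_m(0)\le2$. Comparing terms shows that
\begin{equation}\label{eq:harm}
\partial_t\Phi_j=j(\Phi_j-\Phi_{j-1}),\qquad j\Phi_{j-1}(t)\le me^{t_0-t}\Phi_j(t).
\end{equation}
For $t>0$ we have $\pr(X=j)\,p^{-r}(j)_r/(m)_r=\pr(\Bin(m-r,q)=m-j)$.
Multiplied by $q$, this is the chance that success number $m-j+1$ occurs at trial $m-r+1$ in Bernoulli$(q)$ trials. Summing over $r$,
\begin{equation}\label{eq:mills}
\Phi_j(t+t_0)=\frac{t_0}{nq}\cdot\frac{\pr(\Bin(m+1,p)\le j)}{\pr(X=j)}.
\end{equation}
Define the barrier $w^+_t=\#\{j\ge1:\Phi_j(t)<\exp(L^{1/3})\}$.

\begin{lem}\label{lem:barrier}
We have $\int_0^\infty(w_t^+-w_t)_+dt\le C\sqrt\mu$.
\end{lem}
\begin{proof}
The density of $\tau_{1,j}$ is $j\pr(X=j)$, and it decreases for $t\ge s_j$.
By \eqref{eq:max}, at $t=s_j+(u+1)\delta_j$ it is at most $e^{-cu}/(n\delta_j)$.
At this time $(m+1)p\le j$, so the numerator in \eqref{eq:mills} is at least $1/2$.
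With $j'=\min(j,m+1-j)\le2j^2v_j$, we obtain
\[
\Phi_j(t+t_0)\ge\tfrac12t_0j\delta_je^{cu}\ge c\sqrt{j'/(mL)}\,e^{cu}.
\]
So $\Phi_j$ reaches $\exp(L^{1/3})$ by time $s_j+t_0+C\delta_j(L^{1/3}+\log(m/j'))$.
The excesses over $s_j$ sum to at most $C\sqrt\mu$, by \eqref{eq:sj} and $\sum_j\delta_j\log(m/j')\le C(\log^2(2m)+\sqrt{m/L})$.
Finally, $\int|w_t-\#\{j:s_j>t\}|\,dt\le\sum_j\E|\tau_j-s_j|\le C\sum_j\delta_j$.
\end{proof}

\subsection{Upper bounds}
\begin{prop}\label{prop:upper}
For all $\theta\ge0$, $\E(1+\theta)^T\le\exp(2+\theta(\mu+C\sqrt\mu))$.
\end{prop}
\begin{proof}
Let $\bar w_t=\max_{j\ge1}jg_{j-1}(t)/g_j(t)$. By \eqref{eq:harm},
\[
(1+\theta)^{T(t)}\exp\Bigl(-\theta\int_0^t\bar w_s\,ds\Bigr)\prod_ig_{X_i(t)}(t)
\]
is a supermartingale, with initial value at most $e^2$.
It suffices to show that $\int\bar w\le\mu+C\sqrt\mu$.

Put $y=me^{t_0-t}$. By \eqref{eq:harm}, $jg_{j-1}/g_j\le\min\{j,\ y+(j-y)_+/\Phi_j\}$.
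Also by \eqref{eq:harm}, $(j-y)/\Phi_j$ is nonincreasing for $j\ge y+\sqrt y$.
Splitting at the first integer above $\max(w_t^+,y+\sqrt y)$ gives
\[
\bar w_t\le\max(w_t^+,\ y+\sqrt y)+1/\max\bigl(\exp(L^{1/3}),\Phi_1(t)\bigr).
\]
The last term has integral at most $C(L+\log m)\exp(-L^{1/3})$.
For the first term, use Lemma~\ref{lem:barrier} and $w_t\ge me^{-t}$.
\end{proof}

\begin{prop}\label{prop:lower}
Uniformly in $k\ge m$ and $0\le\zeta\le1-\eps/2$, $\log\pr(T\le k)\le-I_\zeta(k)+o(J_\zeta)$.
\end{prop}
\begin{proof}
Put $\rho_j=\sqrt{L/m}\,\rho(j/m)$ and $\zeta_j=\min(\zeta,\rho_j)$, with $\zeta_m=\zeta$.
The increments $d_j=j\zeta_j-(j-1)\zeta_{j-1}$ are nonnegative. Let
\[
F=\int_0^\infty\zeta_{W_t}W_t\,dt=\sum_jd_j\tau_j.
\]
The exponential martingale of the score gives $\E[e^F\prod_j(1-\zeta_j)^{T_j}]\le1$.
Since $T_j\ge1$, the product is at least $z^l\prod_j(1-\zeta_j)$ on $\{T\le k\}$.
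Comparison with integrals gives
\[
\sum_j\zeta_j^3\le C\zeta\Delta_0,\qquad\sum_{j<m}(\zeta_j\rho_j-\zeta_j^2/2)=L\psi(\lambda)+O(\sqrt L).
\]
In particular $\sum_{j<m}\zeta_j^2\le\sum_{j<m}\zeta_j\rho_j\le CJ_\zeta$.
Expand $\log(1-\zeta_j)$ and use Markov's inequality.
It then suffices to show that, outside an event of probability $e^{-2J_\zeta}$,
\begin{equation}\label{eq:F}
F\ge\sum_j\zeta_j+\zeta\mu_0+\sum_{j<m}\zeta_j\rho_j-o(J_\zeta).
\end{equation}

Form $\lceil L\rceil$ disjoint groups of $n'=\lfloor n/\lceil L\rceil\rfloor$ piles.
Compute $F$ within each group, and let $F'\le F$ be the average.
Within a group, the derivatives with respect to $E_{i,r}$ are nonnegative and sum over $i$ to $\zeta_r$.
Hence $|\nabla F'|_2^2\le CJ_\zeta/L$ and $|\nabla F'|_\infty\le1/L$.
By Talagrand's inequality for exponential variables (see \cite{BL}), gradient bounds $a_2,a_\infty$ in these two norms give
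\[
\pr(|F'-\E F'|\ge u)\le C\exp\bigl(-c\min(u^2/a_2^2,\ u/a_\infty)\bigr).
\]
Take $u=J_\zeta L^{-1/4}$. It remains to verify \eqref{eq:F} for
\[
\E F'=\sum_j\zeta_j+\sum_jd_jM_j,\qquad M_j=\E\max_{i\le n'}\xi_{i,j}.
\]

Choosing the pile with the largest $E_{i,j}$ shows that $M_j\ge(\cH_{n'}-1)/j$.
For $j\le L/2$ we have $d_j=\zeta$. These levels contribute at least $\zeta\mu_0-C\zeta\Delta_0-C\log^2L$.

Put $y_j=\sqrt{2L(1/j-1/m)}\le\sqrt{2Lv_j}$, and call $j$ good if $j(m-j)/m\ge L\sqrt{\log L}$.
For good $j$, \eqref{eq:md} gives $M_j\ge(1-o(1))y_j$. Summation by parts gives
\[
\sum_jd_jy_j=\sum_{j<m}j\zeta_j(y_j-y_{j+1})\ge\sum_{j<m}\frac j{j+1}\zeta_j\rho_j\ge\sum_{j<m}\zeta_j\rho_j-C\sqrt L.
\]
The other levels account for at most $C(\log L)^{1/4}\zeta\Delta_0=o(J_\zeta)$ of the first sum.
To see this, use $d_j\le\zeta$ for $j\le m/2$, and $\sum_jd_j=m\zeta$ for $j>m/2$.
This proves \eqref{eq:F}.
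\end{proof}

\subsection{Tilted dynamics}
Put $\eta=L^{-1/4}$ and $\gamma_t=\sqrt{L/(2mpq)}=\sqrt{L/m}\,\rho(p)$. For a large constant $B=B(\eps)$, define
\[
\bar\zeta_t=\begin{cases}
0,&t<1/L,\\
\gamma_t(1-B\gamma_t-B\eta)_+,&t\ge1/L,\ \gamma_t<B,\\
1,&t\ge1/L,\ \gamma_t\ge B.
\end{cases}
\]
The next proof shows that slowing the guessed pile by a fraction at most $\bar\zeta_t$ does not let it escape.

\begin{prop}\label{prop:tilt}
Fix $A$. Let $z_t\ge\max(\eps/4,1-\bar\zeta_t)$ be deterministic, and suppose that $\bar h=\sup_th(z_t)\le L^A/\mu$. Put
\[
Z=\max(1,\sup_tz_t),\qquad k_*=\int_0^\infty z_tw_t\,dt,\qquad H=\int_0^\infty h(z_t)w_t\,dt.
\]
There is a constant $C_1$ such that
$\log\pr(|T-k_*|\le C_1Z\sqrt\mu)\ge-H-C\bar h\sqrt\mu-o(L+H)$.
\end{prop}
\begin{proof}
Under $\Q$, multiply the rate of the guessed pile at time $t$ by $\tilde z_t=z_{t-t_0}$, with $\tilde z_t=1$ for $t\le t_0$.

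\step{Step 1: a drift bound.}
Consider a pile of height $j\ge1$ at time $t+t_0$, with multiplier $z=1-\zeta$, and put $\beta=1-g_{j-1}/g_j$.
By \eqref{eq:harm}, its value $g_j^\eta$ has drift $jg_j^\eta\,\Xi$, where
\[
\Xi=\eta\beta-z\bigl(1-(1-\beta)^\eta\bigr)\le\eta\beta\bigl(\zeta-z(1-\eta)\beta/2\bigr).
\]
So $\Xi\le0$ if $z\ge1$, and always $\Xi\le\zeta^2$.
We claim that $\Xi\le0$ also when $z<1$ and $g_j\ge e^{1/\eta}$.

In that case $q\ge1/(2L)$, and \eqref{eq:mills} gives $\pr(X=j)\le2L/(n\sqrt m)$.
A mode of a binomial law with $m$ trials has mass at least $c/\sqrt m$.
So $\Phi<1$ at the mode of $X$, and $j$ lies above it.
Put $e^a=\pr(X=j-1)/\pr(X=j)\ge1$. By \eqref{eq:mills}, $\beta\ge(1-\eta)(1-e^{-a})$.
The law of $X$ tilted by $e^{aX}$ has mode $j$ and mean at least $j-1$.
The variance under a tilt $s\in[0,a]$ is at most $mpqe^a$. Hence
\[
(1-\eta)L\le aj-\log\E e^{aX}\le a+\frac{La^2e^a}{4\gamma_t^2}.
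\]
If $\gamma_t\le1/B$, this gives $\beta\ge2\gamma_t(1-C\gamma_t-C\eta)$ with $C$ absolute. So $z(1-\eta)\beta\ge2\zeta$ for large $B$.
If $\gamma_t\ge B$, it gives $a\ge\log B$. So $1-\beta\le e^{-8/\eps}$ for large $B$, and $z(1-(1-\beta)^\eta)\ge\eta$.
In the remaining case $z\ge1$. The claim follows.

\step{Step 2: the barrier holds.}
The process $\sum_i(g_{X_i(t)}(t)^\eta-1)$ is nonnegative and starts below $2$. By Step 1, its drift is at most $C\bar hW_t$.
Stop it when $W_t>w_t^+$.
The accumulated drift is at most $C\bar h\mu\le CL^A$, while the value at stopping is at least $\exp(L^{1/12})-1$.
Hence $\Q(W_t\le w_t^+\text{ for all }t)=1-o(1)$.

\step{Step 3: change of measure.}
We have
\[
\log\frac{d\Q}{d\pr}=\int h(\tilde z_t)W_t\,dt+\int\log\tilde z_t\,\bigl(dT(t)-\tilde z_tW_t\,dt\bigr).
\]
Up to the stopping time, the first integral is at most $H'=H+C\bar h\sqrt\mu$, by Lemma~\ref{lem:barrier}.
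The second has variance at most $CH'\log L$, and $T(t)-\int_0^t\tilde zW$ has variance at most $CZ\mu$.
So on an event $\cA$ with $\Q(\cA)\ge3/4$,
\[
W\le w^+,\qquad\Bigl|T-\int\tilde zW\Bigr|\le CZ\sqrt\mu,\qquad\log\frac{d\Q}{d\pr}\le H'+C\sqrt{H'\log L}\le L^{A+1}.
\]
The last bound and \eqref{eq:max} give $\E_\Q[(s_j-\tau_j)_+\ind_\cA]\le C\delta_j\log L$.
By \eqref{eq:sj} and Lemma~\ref{lem:barrier}, $\int|W_t-w_t|\,dt\le C\sqrt\mu$ on a part of $\cA$ of $\Q$-probability at least $1/2$.
Also $|\int\tilde zw-k_*|\le2Zmt_0$.
Thus $|T-k_*|\le C_1Z\sqrt\mu$ on this part. Changing back to $\pr$ finishes the proof.
\end{proof}

\subsection{Lower bounds}
\begin{prop}\label{prop:lb}
Uniformly for $m+\eps\mu_0\le k\le N$, $\log(\sqrt\mu\,P_k)\ge-I(k)-o(J)$.
\end{prop}
\begin{proof}
Write $I=I(k)$ and $l_0=\sqrt{mL}\,e^{-\sqrt{\log L}}$. Fix a large $A$.
For $k\ge\mu$, note that $x=(k-\mu)/\sqrt\mu\le C(\sqrt I+I/\sqrt\mu)=o(J)$.

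\step{Case 1: $k\ge\mu$ and $I\le L^A$.}
Put $Z=k/(\mu+C_1\sqrt\mu)$. If $Z<1$, use Theorem~\ref{thm:local}.
Otherwise apply Proposition~\ref{prop:tilt} with $z_t=Z$.
Some $k'\in[k-2C_1Z\sqrt\mu,k]$ then has $\sqrt\mu\,P_{k'}\ge e^{-I-o(J)}$.
By \eqref{eq:ratio}, moving to $k$ lowers the logarithm by at most
\[
CZ\sqrt\mu\log(k/m)\le C(I/\sqrt\mu+x)+o(ZL)=o(J).
\]

\step{Case 2: $k\ge\mu$ and $I>L^A$.}
Iterate the first inequality of Lemma~\ref{lem:mono} from $\lceil\mu\rceil$, where Theorem~\ref{thm:local} applies. This gives
\[
-\log(\sqrt\mu\,P_k)\le I+C+\log\frac k\mu+(k-\mu)\log\frac\mu m+\frac{(k-m)^2}{N-m}.
\]
If $m\le L^{A/2}$, then $k/\mu\ge L^{A/3}$, and the fourth term is at most $CI/A$ with $C$ absolute.
Otherwise it is at most $Cx\sqrt L=o(I)$.
In both cases $k-m\le2(k-\mu)$.
Since $I(k)/(k-\mu)^2$ decreases in $k$, the last term is at most $CI/\log(N/\mu)=o(I)$.
As $A$ is arbitrary, Cases 1 and 2 settle the upper tail.

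\step{Case 3: $k<\mu$ and $l\ge l_0$.}
Put
\[
\Delta_1=\Delta_0+Lt_*+\eta\sqrt{mL}+\sqrt\mu.
\]
Then $\Delta_1=o(l)$. For the term $Lt_*$, compare with $\mu_0$ if $t_*\le3\sqrt{\log L}$, and with $l_0$ otherwise.
Let $\zeta$ be the maximizer for $k'=k-C_2\Delta_1$, with $C_2$ chosen below. Then $z\ge\eps/4$.
Also $\lambda\le e^{2\sqrt{\log L}}$.
Indeed, if $\sqrt{m/L}$ exceeds this bound, then $\mu_0=o(l_0)$, and so $\psi'(\lambda)\ge ce^{-\sqrt{\log L}}$.

We next check that $\zeta\Delta_1=o(J_\zeta)$.
By \eqref{eq:small} and the bound on $\lambda$, only $\zeta Lt_*$ needs attention.
It is at most $2\zeta L(\log^+\lambda+\log(1/\zeta))$, which is $o(J_\zeta)$ if $\zeta\le(\log L)^{-1/4}$.
For larger $\zeta$ and $m>L$, it is at most $C\zeta L\sqrt{\log L}=o(\zeta^2\mu_0)$.
Since $0\le I(k')-I(k)\le C\zeta\Delta_1$, it follows that $I(k')=I+o(J)$ and $J_\zeta\asymp J$.

Take $z_t=1-\zeta_t$ with $\zeta_t=\min(\zeta,\bar\zeta_t)$. For $t\ge t_*+C$ we have $\zeta_t=\zeta$.
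By \eqref{eq:w}, the times $t\ge t_*$ contribute $z\mu_0+O(\Delta_0)$ to $k_*$, and $h(z)\mu_0+O(\zeta\Delta_0)$ to $H$.

For $t<t_*$, put $\hat\zeta_t=\min(\zeta,\gamma_t)\ge\zeta_t$.
If $t\ge1/L$ and $\gamma_t\le1/(4B)$, then $\hat\zeta_t-\zeta_t\le C\hat\zeta_t^2+C\eta\gamma_t$.
The excluded times contribute $O(L+\zeta m/L)=O(\Delta_1)$ to $\int\hat\zeta_tmp\,dt$.
Moreover, with integrals over $(0,\infty)$,
\[
\int\bigl(\sqrt{2Lmpq}-\hat\zeta_tmp\bigr)dt=\sqrt{mL}\,\psi'(\lambda),\qquad
\int\hat\zeta_t^2mp\,dt=L\int_0^1\min(\lambda,\rho)^2\le C\Delta_1.
\]
Also $h(z_t)\le\hat\zeta_t^2/2+\hat\zeta_t^3$ and $\hat\zeta_t^2\sqrt{2Lmpq}\le\zeta L$.
Insert the upper bound for $w_t$ from \eqref{eq:w} and use \eqref{eq:opt}. This gives
\[
k_*\le k'+C\Delta_1,\qquad H\le I(k')+C\zeta\Delta_1=I+o(J),
\]
with $C$ independent of $C_2$.
Choose $C_2$ so that $k_*\le k-C_1\sqrt\mu$.
Multiplying $\zeta_t$ by a suitable factor in $[0,1]$ makes this an equality and does not increase $H$.
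We have $\bar h\mu\le\zeta^2\mu\le L^2$ and $\bar h\sqrt\mu=o(L)$.
Proposition~\ref{prop:tilt} and \eqref{eq:ratio} now give the result, because $\sqrt\mu\log(\mu/m)=o(L)$.

\step{Case 4: $k<\mu$ and $l<l_0$.}
Here $m/L\to\infty$ and $\mu_0\sim L\log L$. Put
\[
\Lambda=\log(\sqrt{mL}/l)\ge\sqrt{\log L},\qquad I^\circ(l)=\mu_0h(\min(1,l/\mu_0)).
\]
The choice $\zeta=\max(1-l/\mu_0,L/l)$ in \eqref{eq:I} shows that
\begin{equation}\label{eq:I4}
I\ge I^\circ(l)+L\Lambda-CL.
\end{equation}
We let pile $1$ lead between the levels $j_1=m-D$ and $D$, where $D=\lceil l^2/(L\log L)\rceil$.
Note that $L\ll D\ll m$.
Between these levels $j^2v_j\ge D/2\gg L$, so \eqref{eq:md} applies.

Put $u_j=\sqrt{2Lv_j}$ and fix a small $\delta>0$.
Cut the levels into blocks with endpoints $j_1>j_2>\dots>D$, so that $v_{j_{s+1}}/v_{j_s}\in[1+\delta^2,1+3\delta^2]$.
Since $\frac14\log(v_D/v_{j_1})\le(1+o(1))\Lambda$, there are $O(\Lambda)$ blocks. Consider the events
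\begin{align*}
\cA_0&=\{T(\tau_{j_1})\le D+C\sqrt{LD}\},\\
\cA_1&=\{\xi_{1,j}\ge(1+3\delta)u_j\text{ for }D\le j\le j_1\},\\
\cA_2&=\{\xi_{i,j}\le(1+2\delta)u_j\text{ for }D\le j\le j_1,\ i\ge2\}.
\end{align*}
Let $\cF$ be generated by the $E_{i,r}$ with $r\ge j_1$. Then $\cA_0\in\cF$.
The compensator of $T(\tau_{j_1})$ is at most $D+1+m\max_{i,\,j\ge j_1}\xi_{i,j}$.
So \eqref{eq:md} and the exponential martingale of the score give $\pr(\cA_0^c)\le n^{-4}$ for large $C$.

With probability at least $n^{-2}$, $\xi_{1,j_1}\ge(1+4\delta)u_{j_1}$.
Then $\cA_1$ holds if, in each block, the increment of $\xi_{1,\cdot}$ is at least $(1+4\delta)(u_{j_{s+1}}-u_{j_s})$ and its partial sums stay above $-\delta u_{j_s}/2$.
Both events are increasing. The second has probability at least $1/2$ by Kolmogorov's inequality.
Apply Harris's inequality, \eqref{eq:md}, and the bound $(\sqrt{v'}-\sqrt v)^2/(v'-v)\le\frac14\log(v'/v)$.
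The conditional probability of $\cA_1$ is at least $e^{-(1+9\delta)L\Lambda}$.

For $i\ge2$, let $q_{i,s}$ be the probability, given $\cF$, that $\xi_{i,\cdot}$ exceeds $(1+2\delta)u_{j_s}$ in block $s$.
By \eqref{eq:md}, $\E q_{i,s}\le n^{-1-\delta}$.
So with probability $1-o(1)$, $\sum_{i,s}q_{i,s}\le\Lambda/2$ and $\xi_{i,j_1}\le(1+\delta)u_{j_1}$ for all $i\ge2$.
The latter gives $q_{i,s}\le1/2$ by Kolmogorov's inequality.
Harris's inequality then gives $\pr(\cA_2\mid\cF)\ge e^{-\Lambda}$. The piles are independent, so
\[
\pr(\cA_0\cap\cA_1\cap\cA_2)\ge e^{-(1+10\delta)L\Lambda}.
\]

On this event, $\tau_{i,j}<\tau_{1,j+1}$ for $i\ge2$ and $D\le j<j_1$, because $1/j=o(u_j)$ and $u_{j+1}\sim u_j$.
Hence $T_j=1$ at these levels, and $T(\tau_{D+1})\le m-D+C\sqrt{LD}$.
Put $l'=\lfloor l-C\sqrt{LD}\rfloor\sim l$.
The Markov property at $\tau_{D+1}$ and Lemma~\ref{lem:mono}(b) give
\[
\pr(T\le k)\ge e^{-(1+10\delta)L\Lambda}\,\pr(T_{n,D}\le D+l').
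\]
If $D+l'\ge\E T_{n,D}$, the last factor is at least $1/3$ by Theorem~\ref{thm:local}.
Otherwise \eqref{eq:mu} forces $l\le2\mu_0$, so $D\le5L\log L$.
Case 3, with $\eps/2$, then applies to $T_{n,D}$.
Its rate is at most
\[
I^\circ(l')+L\psi(\sqrt{D/L})\le I^\circ(l)+C\sqrt{LI^\circ(l)}+CL\log\log L=I^\circ(l)+o(J).
\]
Here we used $l-l'\le C\sqrt{L\mu_0}$ and \eqref{eq:I4}.
As $\delta$ is arbitrary, $\log\pr(T\le k)\ge-I-o(J)$.
Finally, \eqref{eq:ratio} gives $P_k\ge e^{-2l^2/m}\pr(T\le k)/(l+1)$, and $l\le\sqrt{mL}$.
Since $L=o(J)$, this completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ld} and Corollary~\ref{cor:phase}}
We first localize the upper bounds. By \eqref{eq:ratio},
\[
P_k\le C\Delta^{-1}\pr(k\le T<k+\Delta)\qquad\text{whenever }(\Delta-1)(l+\Delta)\le m.
\]
For $k\ge\mu$, take $\Delta=\lceil\sqrt m/J^2\rceil$.
If $\Delta>1$, then $m\ge J^4$ and $l\le C\sqrt{mJ}$, so the condition holds. Also $\sqrt\mu/\Delta\le CJ^3$.
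Proposition~\ref{prop:upper} with $1+\theta=k/\mu$ gives $\pr(T\ge k)\le e^{2-I(k)+Cx}$. This is the required bound.

For $k<\mu$ and $\zeta\le1-\eps/2$, take $\Delta=\lceil\sqrt m/(L^2(1+\lambda))\rceil$.
The condition holds in the same way. Moreover $\zeta(\Delta-1)\le1$ and $\log(\sqrt\mu/\Delta)=o(J_\zeta)$.
So Proposition~\ref{prop:lower} gives
\begin{equation}\label{eq:locupper}
\log(\sqrt\mu\,P_k)\le-I_\zeta(k)+o(J_\zeta).
\end{equation}
Together with Proposition~\ref{prop:lb}, this proves the asymptotic formula for $l\ge\eps\mu_0$.

Now let $l\le l'=\lceil\eps\mu_0\rceil$. Constants are absolute from here on.
We have $I(m)=\mu_0+L\psi(\sqrt{m/L})$. By concavity of $\psi$,
\[
I(m)\ge I(k)\ge I_{1-\eps}(k)\ge\bigl(1-C\eps\log(1/\eps)\bigr)I(m).
\]
So \eqref{eq:locupper} gives the upper bound, up to a relative error $C\eps\log(1/\eps)$.

For the lower bound, condition as in Lemma~\ref{lem:bern}.
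Let $S$ be the sum of the odds $1/(r-1)$, and let $Q_i$ be the conditional probability that $T-m=i$.
Then $(i+1)Q_{i+1}\le SQ_i$ and $Q_i\le2^ie^{-S/4}$.
Proposition~\ref{prop:lb} and $\log\mu\le CI(m)$ give $P_{m+l'}\ge e^{-CI(m)}$.
So for $S_0=C'I(m)$ with $C'$ large, the event $\{S\le S_0\}$ carries at least half of $P_{m+l'}$. Hence
\[
P_{m+l}\ge\tfrac12(eS_0/l')^{-l'}P_{m+l'}\ge e^{-C\eps\log(1/\eps)I(m)}P_{m+l'}.
\]
Letting $\eps\downarrow0$ proves the formula on the whole support.

If $|k-\mu|\ge c\sqrt{\mu L}$, then $I(k)\ge c'L$.
For $k\ge\mu$ this is immediate. For $k<\mu$, take $\zeta$ to be a small multiple of $\sqrt{L/\mu}$ and use \eqref{eq:mu}.
Theorem~\ref{thm:ld} follows.

Under the hypotheses of Corollary~\ref{cor:phase}, $\mu\sim m$. For $k\ge\mu$ we get $I(k)/L\to y^2/2$.
For $k<\mu$, \eqref{eq:mu} shows that $I_\zeta(k)/L$ converges to $\psi(\lambda)-\lambda(\pi/\sqrt2-y)$, locally uniformly in $\lambda$.
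These functions are concave and the limit tends to $-\infty$, so the suprema converge.
Formula \eqref{eq:psi} identifies the limit as $\mathcal I(y)$.
The strict inequality holds because $\psi(\lambda)>\pi\lambda/\sqrt2-\lambda^2/2$ for $\lambda>\sqrt2$.\qed

\end{document}
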